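\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\revmaj}{revmaj}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\LLD}{LLD}

\title{The Super Nabla Operator at $t=1$ by Telescoping}
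\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the monomial, elementary and Schur expansions of $\nabla_\ast^k e_n$ at $t=1$, due to Bergeron, Haglund, Iraci and Romero. One telescoping sum shows that the area enumerator of multi-labeled Dyck paths satisfies the linear recurrence that determines $\nabla_\ast^k e_n$ at $t=1$. The companion theorem for $\nabla_\ast^k\nabla\omega(p_n)$ then follows from Newton's identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Operators that are diagonal in the basis of modified Macdonald polynomials $\Ht_\mu(\X;q,t)$ often send simple symmetric functions to enumerators of lattice paths. The first example is the operator $\nabla$ of \cite{BG}, given by
\[
\nabla \Ht_\mu=\Big(\prod_{(i,j)\in\mu}q^it^j\Big)\Ht_\mu,
\]
where the cells of $\mu$ are the pairs $(i,j)\in\N^2$ with $i<\mu_{j+1}$. Haiman \cite{Haiman} proved that $\nabla e_n$ is the Frobenius characteristic of the diagonal harmonics. Earlier, Garsia and Haiman \cite{GH} had expressed its value at $t=1$ as a sum over Dyck paths.

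Bergeron, Haglund, Iraci and Romero \cite{BHIR} introduced an operator from which $\nabla$ and the Delta operators can be recovered.

\begin{definition}
The \emph{super nabla operator} is the linear map $\nabla_\ast\colon\Lambda\to\Lambda\otimes\Lambda$ with $\nabla_\ast\Ht_\mu=\Ht_\mu\otimes\Ht_\mu$. Its iterates are given by $\nabla_\ast^k\Ht_\mu=\Ht_\mu^{\otimes(k+1)}$.
\end{definition}

Their main theorem \cite[Theorem~1.3]{BHIR} is the case $b=0$ of the following statement. The extra power of $\nabla$ costs nothing in our proof and is needed for the second theorem. The paths and their statistics are defined in Section~\ref{sec:definitions}.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $k,b\geq0$, and put $m=k+b$. Then
\begin{align*}
\left.\nabla_\ast^k\nabla^b e_n\right|_{t=1}
&=\sum_{L\in\LD^{k+1}_{m^n}}q^{\area(L)}\,\XX^L\\
&=\sum_{L\in\LD^{k}_{m^n}}q^{\area(L)}\,e_{\eta(L)}\otimes\XX^L\\
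&=\sum_{L\in\LLD^{k}_{m^n}}q^{\area(L)}\,e_{\eta(L)}\otimes s_{\lambda^1(L)}\otimes\cdots\otimes s_{\lambda^k(L)}.
\end{align*}
\end{theorem}

Their square analogue \cite[Theorem~1.4]{BHIR} is the case $b=1$ of the next statement. We record the choice of a marked return by the factor $\ret(L)$.

\begin{theorem}\label{thm:square}
Let $n,b\geq1$ and $k\geq0$, and put $m=k+b$. Then
\begin{align*}
\left.\nabla_\ast^k\nabla^b\omega(p_n)\right|_{t=1}
&=\sum_{L\in\LD^{k+1}_{m^n}}\ret(L)\,q^{\area(L)}\,\XX^L\\
&=\sum_{L\in\LD^{k}_{m^n}}\ret(L)\,q^{\area(L)}\,e_{\eta(L)}\otimes\XX^L\\
&=\sum_{L\in\LLD^{k}_{m^n}}\ret(L)\,q^{\area(L)}\,e_{\eta(L)}\otimes s_{\lambda^1(L)}\otimes\cdots\otimes s_{\lambda^k(L)}.
\end{align*}
\end{theorem}

The only earlier proof we know is that of \cite{BHIR}, which extends the method of \cite{Romero,HR,IR}. It writes the coefficients in terms of forgotten symmetric functions and models these by signed sequences of column-composition tableaux. A split-and-join involution cancels most terms, one bijection turns the fixed points into parallelogram polyominoes, and another turns the polyominoes into Dyck paths. The square case takes a second involution.

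We replace these steps by one observation. In terms of its area sequence $a$ and labels $w$, a path in $\LD^{k+1}_{k^n}$ is described by $a_1=0$ and the inequalities
\[
a_{i+1}<a_i+\asc(w_i,w_{i+1}).
\]
The sequences satisfying all the \emph{opposite} inequalities are counted by a product, which is the image of $h_n[\X/(1-q)]$ under $\nabla_\ast^k$ at $t=1$. Concatenating a sequence of the first kind with one of the second gives a telescoping sum, and this sum is the recurrence that defines $e_n$.

The ingredients are known. The telescoping is the usual proof of the reciprocity between words with complementary sets of allowed adjacent pairs, due to Fr\"oberg \cite{Froberg}, Carlitz, Scoville and Vaughan \cite{CSV}, and Gessel \cite{Gessel}; we add a condition on the first letter. Multiplicativity at $t=1$ and the $q$-difference equation behind our recurrence go back to the treatment of $\nabla e_n$ by $q$-Lagrange inversion \cite{GH,BGHT}. A homomorphic image of the same equation appears in \cite[Theorem~5.3]{HLO}, with the compositional shuffle theorem as input. The use of general local weights comes from \cite{IR,BHIR}. Our contribution is to apply the reciprocity directly to the rows of a multi-labeled path. For related expansions of Theta operators with one parameter equal to $1$, obtained by other methods, see \cite{DIIP,HT}.

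Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sym}--\ref{sec:paths}, and Theorem~\ref{thm:square} in Section~\ref{sec:newton}. Beyond basic identities for symmetric functions, we quote only the classical specialization \eqref{eq:t1} and the RSK correspondence. Section~\ref{sec:delta} treats an extension to Delta operators and is not needed for either theorem.

\section{Combinatorial definitions}\label{sec:definitions}

We write $\N=\{0,1,2,\dots\}$, $\N_+=\N\setminus\{0\}$ and $[n]=\{1,\dots,n\}$. For $u\in\N_+^n$, put
\[
x^u=x_{u_1}\cdots x_{u_n},\qquad
\Asc(u)=\{i<n\mid u_i<u_{i+1}\},\qquad
\revmaj(u)=\sum_{i\in\Asc(u)}(n-i).
\]
We call $u$ a \emph{lattice word} if, for every $j\geq 1$, no prefix of $u$ contains $j+1$ more often than $j$. The multiplicities of $1,2,\dots$ in $u$ then form a partition $\lambda(u)$. For two tuples $u,v\in\N_+^r$, let $\asc(u,v)$ be the number of indices $j$ with $u_j<v_j$.

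An \emph{$mn\times n$ Dyck path} $\pi$ goes from $(0,0)$ to $(mn,n)$ by unit north and east steps and stays in the region $x\leq my$. Let $c_i$ be the abscissa of its $i$th north step, and put $a_i=m(i-1)-c_i$. The map $\pi\mapsto a$ is a bijection onto the sequences $a\in\N^n$ with $a_1=0$ and $a_{i+1}\leq a_i+m$. We set
\[
\area(\pi)=|a|=a_1+\dots+a_n,\qquad
\ret(\pi)=\min\{i\in[n]\mid a_{i+1}=0\},
\]
where $a_{n+1}=0$. Thus $\ret(\pi)$ is the height of the first return to the diagonal.

\begin{definition}[\cite{BHIR}]
The set $\LD^r_{m^n}$ of \emph{multi-labeled Dyck paths} consists of the pairs $L=(\pi,w)$, where $\pi$ is an $mn\times n$ Dyck path and $w=(w_1,\dots,w_n)$ has letters $w_i\in\N_+^r$, such that
\begin{equation}\label{eq:path}
\#\{j\mid w_{i,j}\geq w_{i+1,j}\}\leq c_{i+1}-c_i\qquad(1\leq i<n).
\end{equation}
The area and return of $L$ are those of $\pi$. The composition $\eta(L)$ of $n$ has as its proper partial sums the indices $i$ at which \eqref{eq:path} is strict.
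\end{definition}

We index the digits of a letter by $0,\dots,k$ when $r=k+1$, and by $1,\dots,k$ when $r=k$. The $j$th digits form the sequence $w_{\star j}=(w_{1,j},\dots,w_{n,j})$, and we put $\XX^L=\XX^w=\bigotimes_j x^{w_{\star j}}$. The subset $\LLD^k_{m^n}\subseteq\LD^k_{m^n}$ consists of the paths for which every $w_{\star j}$ is a lattice word. For these we put $\lambda^j(L)=\lambda(w_{\star j})$.

Since $c_{i+1}-c_i=m+a_i-a_{i+1}$, condition \eqref{eq:path} reads
\begin{equation}\label{eq:area}
a_{i+1}\leq a_i+m-r+\asc(w_i,w_{i+1})\qquad(1\leq i<n).
\end{equation}
This already implies $a_{i+1}\leq a_i+m$. Hence $\LD^r_{m^n}$ is the set of all pairs $(a,w)\in\N^n\times(\N_+^r)^n$ that satisfy $a_1=0$ and \eqref{eq:area}.

In \cite[Section~6]{BHIR}, the square case is stated for $(1^n,k^n)$-Dyck paths. These are the polyominoes with bottom path $E(E^{k+1}N)^n$ and top path $\pi E$, where $\pi$ is a $(k+1)n\times n$ Dyck path. A marked return is an element of $[\ret(\pi)]$.

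\section{Symmetric function manipulations}\label{sec:sym}

Let $\Lambda_q$ be the ring of symmetric functions over $\Q(q)$. Let $F\mapsto\widehat F=F[\X/(1-q)]$ be its automorphism sending $p_n$ to $p_n/(1-q^n)$, and put
\[
H_n=(q;q)_n\,\widehat h_n,\qquad (q;q)_n=(1-q)\cdots(1-q^n).
\]
Like the $h_n$, the $H_n$ with $n\geq1$ freely generate the algebra $\Lambda_q$.

\subsection{A recurrence for \texorpdfstring{$e_n$}{en}}

Multiplying the series
\[
\sum_{n\geq0}\widehat h_nz^n=\prod_{i\geq1}\prod_{a\geq0}\frac1{1-q^ax_iz}
\]
by $\prod_i(1-x_iz)$ removes the factors with $a=0$, which amounts to replacing $z$ by $qz$. Therefore
\begin{equation}\label{eq:recurrence}
\sum_{j=0}^n(-1)^je_j\,\widehat h_{n-j}=q^n\,\widehat h_n.
\end{equation}

\subsection{Setting \texorpdfstring{$t=1$}{t=1}}

We use one fact about Macdonald polynomials: the coefficients of $\Ht_\mu$ are polynomials in $q$ and $t$ (see for instance \cite{HHL}), and
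\begin{equation}\label{eq:t1}
\Ht_\mu(\X;q,1)=\prod_iH_{\mu_i}.
\end{equation}
See \cite[Chapter~VI, \S8, Example~7]{Macdonald} or \cite[(2.4)]{BGHT}.

\begin{lemma}\label{lem:hom}
Let $\Phi\colon\Lambda_q\to\Lambda_q^{\otimes(k+1)}$ be the $\Q(q)$-algebra homomorphism with
\[
\Phi(H_n)=q^{b\binom n2}H_n^{\otimes(k+1)}.
\]
For every $F\in\Lambda_q$, the expression $\nabla_\ast^k\nabla^bF$ is regular at $t=1$, with value $\Phi(F)$.
\end{lemma}

\begin{proof}
Write $F=\sum_\mu c_\mu(q,t)\Ht_\mu$. In each degree, the matrix expanding the $\Ht_\mu$ in the basis $\{\prod_iH_{\mu_i}\}$ is polynomial in $t$ and equals the identity at $t=1$. So its inverse, and hence each $c_\mu$, is regular at $t=1$. Setting $t=1$ term by term gives
\[
F=\sum_\mu c_\mu(q,1)\prod_iH_{\mu_i},\qquad
\left.\nabla_\ast^k\nabla^bF\right|_{t=1}=\sum_\mu c_\mu(q,1)\prod_i\Phi(H_{\mu_i}).\qedhere
\]
\end{proof}

\section{Local weights}\label{sec:weights}

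Fix a finite alphabet $A$, a function $d\colon A\times A\to\N$, and a function $\wt$ from $A$ to a commutative $\Q$-algebra $R$. For $w\in A^n$ put $\wt(w)=\prod_i\wt(w_i)$, and let
\[
\rho_n=\sum_{w\in A^n}\wt(w)\prod_{i=1}^{n-1}q^{(n-i)\,d(w_i,w_{i+1})}.
\]
Let $\phi\colon\Lambda_q\to R((q))$ be the $\Q(q)$-algebra homomorphism with $\phi(H_n)=\rho_n$ for $n\geq1$.

\begin{definition}
A \emph{configuration} of length $n$ is a pair $(a,w)\in\N^n\times A^n$. Its \emph{weight} is $q^{|a|}\wt(w)$. For $1\leq i<n$, step $i$ is \emph{low} if
\[
a_{i+1}<a_i+d(w_i,w_{i+1}),
\]
and \emph{high} otherwise. Let $D_n$ be the total weight of the configurations of length $n$ with $a_1=0$ and all steps low, and let $D_0=1$.
\end{definition}

Only finitely many configurations of length $n$ have a given value of $|a|$, so every total weight below is a well-defined element of $R[[q]]$.

\begin{theorem}\label{thm:key}
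For all $n\geq0$, we have $\phi(e_n)=D_n$.
\end{theorem}

\begin{proof}
Let $G_n$ be the total weight of the configurations of length $n$ with all steps high, and let $G_0=1$. For a fixed $w$, such a configuration is a free choice of the nonnegative integers
\[
\varepsilon_0=a_1,\qquad \varepsilon_i=a_{i+1}-a_i-d(w_i,w_{i+1})\quad(1\leq i<n),
\]
and $|a|=\sum_{i=0}^{n-1}(n-i)\varepsilon_i+\sum_{i=1}^{n-1}(n-i)\,d(w_i,w_{i+1})$. Summing the geometric series gives
\[
G_n=\rho_n/(q;q)_n=\phi(\widehat h_n).
\]
Those with $a_1=0$ have total weight $(1-q^n)G_n$.

Fix $n\geq1$. For $1\leq j\leq n$, let $T_j$ be the total weight of the configurations of length $n$ with $a_1=0$ whose first $j-1$ steps are low and whose other steps are high. Put $T_{n+1}=0$. Then
\[
D_jG_{n-j}=T_j+T_{j+1}\qquad(1\leq j\leq n).
\]
Indeed, for $j<n$, concatenate a configuration counted by $D_j$ with one counted by $G_{n-j}$. The new step $j$ is unconstrained, so it is either high or low. For $j=n$ both sides equal $D_n$. The alternating sum telescopes:
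\[
\sum_{j=1}^n(-1)^{j-1}D_jG_{n-j}=T_1=(1-q^n)G_n,
\qquad\text{that is,}\qquad
\sum_{j=0}^n(-1)^jD_jG_{n-j}=q^nG_n.
\]
By \eqref{eq:recurrence}, the elements $\phi(e_j)$ satisfy the same equations as the $D_j$. Since $G_0=1$, induction on $n$ gives $\phi(e_n)=D_n$.
\end{proof}

\section{Multi-labeled Dyck paths}\label{sec:paths}

It is enough to prove each identity with $N$ variables in every tensor factor, for arbitrary $N$. We therefore take the labels that record monomials in $[N]$.

\subsection{The monomial expansion}

We apply Theorem~\ref{thm:key} twice.

First take $A=[N]$ and $\wt(u)=x_u$, with $d(u,v)=1$ if $u<v$ and $d(u,v)=0$ otherwise. A low step has $a_{i+1}\leq a_i$. So a configuration counted by $D_n$ has $a=0$, and its steps are low exactly when $w_1<\dots<w_n$. Thus $\phi(e_n)=e_n(x_1,\dots,x_N)$ for all $n$, and $\phi$ is evaluation at $x_1,\dots,x_N$. The equality $\phi(H_n)=\rho_n$ now yields the classical formula of MacMahon,
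\begin{equation}\label{eq:macmahon}
H_n(x_1,\dots,x_N)=\sum_{u\in[N]^n}q^{\revmaj(u)}x^u.
\end{equation}

Next take
\begin{equation}\label{eq:choice}
A=[N]^{k+1},\qquad \wt(u)=x_{u_0}\otimes\cdots\otimes x_{u_k},\qquad d(u,v)=b+\asc(u,v).
\end{equation}
The sum $\rho_n$ factors over the $k+1$ digits, and \eqref{eq:macmahon} gives $\rho_n=q^{b\binom n2}H_n^{\otimes(k+1)}$. Hence $\phi$ is $\Phi$ in $N$ variables. Step $i$ is low exactly when $a_{i+1}\leq a_i+b-1+\asc(w_i,w_{i+1})$, which is \eqref{eq:area} for $r=k+1$ and $m=k+b$. Lemma~\ref{lem:hom} and Theorem~\ref{thm:key} give
\[
\left.\nabla_\ast^k\nabla^be_n\right|_{t=1}=\Phi(e_n)=D_n=\sum_{L\in\LD^{k+1}_{m^n}}q^{\area(L)}\XX^L.
\]
This is the first equality of Theorem~\ref{thm:main}.

\subsection{Elementary and Schur expansions}

The other two equalities hold for one path at a time. Multiplying the next statement by $q^{\area(\pi)}$ and summing over $\pi$ completes the proof of Theorem~\ref{thm:main}.

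\begin{proposition}\label{prop:onepath}
Fix an $mn\times n$ Dyck path $\pi$. With $L$ restricted to the labelings of $\pi$,
\[
\sum_{L\in\LD^{k+1}_{m^n}}\XX^L
=\sum_{L\in\LD^{k}_{m^n}}e_{\eta(L)}\otimes\XX^L
=\sum_{L\in\LLD^{k}_{m^n}}e_{\eta(L)}\otimes s_{\lambda^1(L)}\otimes\cdots\otimes s_{\lambda^k(L)}.
\]
\end{proposition}

\begin{proof}
Deleting the $0$th digits maps $\LD^{k+1}_{m^n}$ to $\LD^k_{m^n}$. Conversely, adjoining $0$th digits $u_1,\dots,u_n$ to $L\in\LD^k_{m^n}$ raises the left side of \eqref{eq:path} by one if $u_i\geq u_{i+1}$, and leaves it unchanged otherwise. So $u$ is allowed exactly when $u_i<u_{i+1}$ at every $i$ where \eqref{eq:path} is an equality for $L$. The sum of $x^u$ over these $u$ is $e_{\eta(L)}$, which proves the first equality.

For fixed $\pi$, both condition \eqref{eq:path} and the composition $\eta(L)$ depend only on the sets $\Asc(w_{\star1}),\dots,\Asc(w_{\star k})$. The second equality therefore follows by applying, in each of the last $k$ factors, the classical identity
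\[
\sum_{\Asc(u)=S}x^u=\sum_{\substack{v\text{ lattice}\\ \Asc(v)=S}}s_{\lambda(v)}\qquad(S\subseteq[n-1]),
\]
where $u$ and $v$ have length $n$. To recall why it holds, run the RSK correspondence on $u$ with the order of $[N]$ reversed \cite[\S\S1.1, 4.1]{Fulton}. This is a bijection onto the pairs $(P,Q)$ of the same shape, where $Q$ is standard and $P$ is semistandard for the reversed order, with the content of $u$. Encode $Q$ by the lattice word $v$ in which $v_i$ is the row containing $i$. The row bumping lemma says that $u_i<u_{i+1}$ if and only if $v_i<v_{i+1}$. For fixed $v$, the sum over $P$ is the symmetric polynomial $s_{\lambda(v)}$.
\end{proof}

\begin{example}\label{ex:two}
Let $n=2$, $k=1$ and $b=0$. The lattice word $11$ allows only $a=(0,0)$, with $\eta=(2)$. The lattice word $12$ allows $a=(0,0)$, with $\eta=(1,1)$, and $a=(0,1)$, with $\eta=(2)$. Hence
\[
\left.\nabla_\ast e_2\right|_{t=1}=e_2\otimes s_2+(e_{11}+q\,e_2)\otimes s_{11}.
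\]
\end{example}

\section{On power sums}\label{sec:power}

\subsection{Newton's identity}\label{sec:newton}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Keep the choice \eqref{eq:choice}, now with $b\geq1$, and put
\[
M_j=\sum_{L\in\LD^{k+1}_{m^j}}\ret(L)\,q^{\area(L)}\XX^L.
\]
Since $d\geq1$, a step with $a_{i+1}=0$ is always low. So the concatenation of two multi-labeled paths is again such a path.

Take a path of size $n$ with any one row $i$ marked, and cut it just before the last row $i'\leq i$ with $a_{i'}=0$. This leaves a possibly empty path of some size $n-j$, followed by a path $L$ of size $j$ whose marked row lies in $[\ret(L)]$. Concatenation reverses the cut, so
\[
nD_n=\sum_{j=1}^nD_{n-j}M_j.
\]
On the other hand, applying $\Phi$ to Newton's identity $ne_n=\sum_{j=1}^ne_{n-j}\,\omega(p_j)$ gives the same equation with $\Phi(\omega(p_j))$ in place of $M_j$. Since $D_0=1$, induction gives $\Phi(\omega(p_n))=M_n$. By Lemma~\ref{lem:hom} this is the first equality. The others follow from Proposition~\ref{prop:onepath}, because $\ret(L)$ depends only on $\pi$.
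\end{proof}

\subsection{Delta operators}\label{sec:delta}

In \cite[Section~6]{BHIR}, the operator $\nabla$ of the square case is also replaced by $\Delta_{m_\gamma}$. Its eigenvalue on $\Ht_\mu$ is the monomial symmetric function $m_\gamma$ evaluated at the $q^it^j$ with $(i,j)\in\mu$. A cyclic form of our telescoping covers this case.

Let $\gamma$ be a nonempty partition with at most $n$ parts. Consider triples $L=(a,g,w)$, where $a\in\N^n$, $w\in(\N_+^k)^n$, and $g$ is a rearrangement of $\gamma$ padded with zeros to length $n$. Reading indices modulo $n$, put
\[
\delta_i=a_i+g_i+\asc(w_i,w_{i+1})-a_{i+1}\qquad(1\leq i\leq n).
\]
Let $\mathcal C^\gamma_{k,n}$ be the set of triples with $a_1=0$, all $\delta_i\geq0$, and $\delta_n>0$. For such a triple, let $\eta(L)$ be the composition whose partial sums are the $i$ with $\delta_i>0$. Let $\ret(L)$ be the least $i$ with $\delta_i>0$ and $a_{i+1}=0$. These are the objects of \cite[Section~6]{BHIR} in area coordinates, with the local weight of the top row read cyclically.

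\begin{proposition}\label{prop:delta}
We have
\[
\left.\nabla_\ast^k\Delta_{m_\gamma}\omega(p_n)\right|_{t=1}
=\sum_{L\in\mathcal C^\gamma_{k,n}}\ret(L)\,q^{|a|}\,e_{\eta(L)}\otimes\XX^w.
\]
\end{proposition}

\begin{proof}
We begin in the general setting of Section~\ref{sec:weights}. Define $D'_j$ and $T'_j$ like $D_j$ and $T_j$, without the condition $a_1=0$. As before $D'_jG_{n-j}=T'_j+T'_{j+1}$, and now $T'_1=G_n$. Hence $\sum_{j=0}^n(-1)^jD'_jG_{n-j}=0$ for all $n\geq1$, so $D'_j=\phi(\widehat e_j)$. The identity $p_n=\sum_{j=1}^n(-1)^{j-1}j\,e_jh_{n-j}$ then gives
\[
\phi(\widehat p_n)=\sum_{j=1}^n(-1)^{j-1}j\,(T'_j+T'_{j+1})=\sum_{j=1}^n(-1)^{j-1}T'_j.
\]
Close each configuration with an $n$th step, from $(a_n,w_n)$ to $(a_1,w_1)$. Let $U_j$ be the total weight of the closed configurations whose first $j$ steps are low and whose other steps are high. Then $T'_j=U_{j-1}+U_j$, according to whether the closing step is high or low; in the second case we rotate by one position. The sum telescopes to $U_0+(-1)^{n-1}U_n$, and so
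\begin{equation}\label{eq:cyclic}
\phi(\omega(p_n))=(1-q^n)\big(U_n+(-1)^{n-1}U_0\big).
\end{equation}

Now take $N\geq\gamma_1$, new variables $y_1,\dots,y_N$, and $y_0=1$. Let $A=\{0,\dots,N\}\times[N]^{k+1}$, with
\[
\wt(g,u)=y_g\,x_{u_0}\otimes\cdots\otimes x_{u_k},\qquad d\big((g,u),(g',v)\big)=g+\asc(u,v).
\]
By \eqref{eq:macmahon}, $\rho_n=H_n^{\otimes(k+1)}\prod_{i=0}^{n-1}\sum_gy_gq^{ig}$. The eigenvalue of $\Delta_{m_\gamma}$ is the coefficient of $y_{\gamma_1}y_{\gamma_2}\cdots$ in $\prod_{(i,j)\in\mu}\sum_gy_g(q^it^j)^g$. The proof of Lemma~\ref{lem:hom} therefore shows that the left side of the proposition is the coefficient of $y_{\gamma_1}y_{\gamma_2}\cdots$ in \eqref{eq:cyclic}.

If all $n$ steps are high, adding the inequalities forces every $g_i=0$. So $U_0$ does not contribute. Adding $1$ to every $a_i$ shows that $(1-q^n)U_n$ counts the closed configurations with all steps low and $\min_ia_i=0$.

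Let $u_1,\dots,u_n$ be the $0$th digits, and compute the $\delta_i$ from the other digits. All steps are low exactly when every $\delta_i\geq0$ and $u_i<u_{i+1}$ wherever $\delta_i=0$. In particular some $\delta_i$ is positive. Cut the cycle into blocks at the steps with $\delta_i>0$. The sum of $x^u$ is then the product of the elementary symmetric functions indexed by the block lengths.

Since $a$ weakly increases along a block, some block starts with $a_i=0$. As in \cite{BHIR}, mark position $1$, go backwards from it (inclusively) to the nearest such start, and rotate that start to the front. This is a bijection onto the triples $L\in\mathcal C^\gamma_{k,n}$ with a mark in $[\ret(L)]$. Its inverse rotates the mark back to position $1$.
\end{proof}

\section{Further directions}

\subsection{Lattice words}

If $\gamma$ has exactly $n$ parts, the condition $\delta_n>0$ is automatic, and the RSK argument turns Proposition~\ref{prop:delta} into a sum over lattice words. For shorter $\gamma$, this condition compares $w_n$ with $w_1$, so it is not determined by the ascent sets. Restricting to lattice words can then give the wrong answer.

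For example, take $n=2$, $k=1$ and $\gamma=(1)$. At $t=1$ we have $\Delta_{m_1}\omega(p_2)=2(1+q)e_2$, so Example~\ref{ex:two} gives $2+2q$ as the coefficient of $e_{11}\otimes s_{11}$. The triples in $\mathcal C^{(1)}_{1,2}$ with $w=12$ give only $1+2q$. We therefore do not assert the lattice form of \cite[Proposition~6.1]{BHIR} when $\gamma$ has fewer than $n$ parts. This does not affect Theorems~\ref{thm:main} and~\ref{thm:square}.

\subsection{General \texorpdfstring{$t$}{t}}

The specialization $t=1$ enters through Lemma~\ref{lem:hom}. For general $t$ the operator $\nabla_\ast$ is not multiplicative, so it does not preserve the form of \eqref{eq:recurrence}. Our argument thus says nothing about the positivity conjectures or the $t$-statistic proposed in \cite[Section~7]{BHIR}.

\end{document}
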